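\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large A Short Proof of the Spectral Hilton--Milner--Frankl Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

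\begin{document}
\maketitle

\begin{abstract}
Bu, Feng, Lu, and Lu proved that, for $1\le t\le k-2$ and
$n\ge100\cdot2^kk^7$, a nontrivial $t$-intersecting $k$-uniform family on
$n$ points with largest adjacency-tensor spectral radius is a
Hilton--Milner family or a Frankl family. They also determined which of
the two has the larger radius as $n\to\infty$.

In this paper, we give a short, self-contained proof of their whole
theorem, valid in the wider range $n\ge100k^5$. All the spectral radii we
compute come from one application of the AM--GM inequality, and one
branching argument handles all covering numbers. A divisibility argument
of a few lines replaces the use of Mih\u{a}ilescu's theorem in excluding
an asymptotic tie.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. A
\textit{$k$-graph} is a family $\Fcal\subseteq\binom{[n]}k$ of $k$-subsets
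of $[n]$, called \textit{edges}. It is \textit{$t$-intersecting} if any two
edges share at least $t$ vertices. The \textit{full $c$-star} with center
$C$, where $|C|=c$, consists of all $k$-subsets of $[n]$ containing $C$.
A $t$-intersecting family that lies in no full $t$-star is
\textit{nontrivial}.

Erd\H{o}s, Ko, and Rado \cite{EKR} showed that full $t$-stars are the
largest $t$-intersecting families when $n$ is large, and Wilson
\cite{Wilson} proved this for all $n>(t+1)(k-t+1)$. Among nontrivial
families, two constructions compete.

\begin{definition}
The \textit{Hilton--Milner family} and the \textit{Frankl family} are,
respectively,
\begin{align*}
 \Hcal_{n,k,t}&=\Big\{H\in\tbinom{[n]}k:[t]\subseteq H,\
   H\cap[t+1,k+1]\ne\emptyset\Big\}
   \cup\big\{[k+1]\setminus\{i\}:i\in[t]\big\},\\
 \Acal_{n,k,t}&=\Big\{A\in\tbinom{[n]}k:|A\cap[t+2]|\ge t+1\Big\}.
\end{align*}
We call them the two \textit{candidates}.
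\end{definition}

One of the candidates is a largest nontrivial $t$-intersecting family.
This is due to Hilton and Milner \cite{HM} for $t=1$, to Frankl
\cite{Frankl} for general $t$ and large $n$, and to Ahlswede and
Khachatrian \cite{AK} throughout Wilson's range.

In the spectral version of these questions, the number of edges is
replaced by the spectral radius of the adjacency tensor of Cooper and
Dutle \cite{CD}, namely
\[
 \rho(\Gcal)=\max\Big\{P_\Gcal(x):x_i\ge0,\ \sum_{i=1}^nx_i^k=1\Big\},
 \qquad P_\Gcal(x)=k\sum_{e\in\Gcal}\prod_{i\in e}x_i .
\]
Keevash, Lenz, and Mubayi \cite{KLM} proved that, for large $n$, full
$t$-stars are the only $t$-intersecting families maximizing $\rho$.
Cao, Lu, and Zhang \cite{CLZ} recently obtained a sharp form of this
result. Excluding the stars gives the following problem.

\begin{problem}
\label{prob:spectral}
Which nontrivial $t$-intersecting $k$-graphs on $[n]$ have the largest
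spectral radius?
\end{problem}

Fang, Gao, and Chang \cite{FGC} treated $k=3$, $t=1$ and large $n$.
Bu, Feng, Lu, and Lu \cite{BFLL} then proved the next theorem under the
hypothesis $n\ge100\cdot2^kk^7$. Our purpose is to give a simpler proof,
which also yields a polynomial threshold.

\begin{theorem}
\label{thm:main}
Let $1\le t\le k-2$ and $n\ge100k^5$. Every nontrivial $t$-intersecting
family $\Fcal\subseteq\binom{[n]}k$ satisfies
\begin{equation}\label{eq:main}
 \rho(\Fcal)\le\max\{\rho(\Acal_{n,k,t}),\rho(\Hcal_{n,k,t})\},
\end{equation}
with equality exactly when $\Fcal$ is isomorphic to a candidate attaining
this maximum.

Furthermore, for every $t\ge1$ the equation
\begin{equation}\label{eq:transition}
 (t+2)^{x-t-1}(t+1)^{t+1}=(x-t+1)^{x-1},\qquad x>t+1,
\end{equation}
has a unique real solution $\kappa_t$, and $\kappa_t\notin\mathbb Z$.
For fixed $k$ and $t$, the ratio
$\rho(\Acal_{n,k,t})/\rho(\Hcal_{n,k,t})$ has a limit as $n\to\infty$.
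This limit is greater than $1$ if $t+2\le k\le\lfloor\kappa_t\rfloor$,
and less than $1$ if $k\ge\lceil\kappa_t\rceil$.
\end{theorem}

From \cite{BFLL} we keep the plan of separating the edges that contain a
$t$-cover of size $t+1$ from the others, and of approximating the first
part by a product layer. The use of small covers goes back to Frankl
\cite{Frankl}. The simplifications are as follows.
\begin{itemize}
\item[(i)] One product formula (Lemma~\ref{lem:product}) replaces
symmetrization, Maclaurin's inequality, the auxiliary spectral radii of
kernels, and the separate optimizations in \cite{BFLL}. We measure every
radius against that of a full $(t+1)$-star, so that one small parameter
takes the place of seven numerical conditions.
\item[(ii)] We branch from a smallest cover lying in one of the remaining
edges (Lemma~\ref{lem:remainder}). This removes the case distinction on
the covering number, and also the factor $\binom kt$ responsible for the
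exponential threshold.
\item[(iii)] Three covers of size $t+1$ inside a $(t+2)$-set already force
the Frankl family, as is known from \cite{CLW}. Hence the estimates in
\cite{BFLL} for proper subgraphs of the complete kernel are not needed,
and only one comparison remains.
\item[(iv)] The uniqueness of $\kappa_t$ follows from $\log z\le z-1$
without cases. Its non-integrality, deduced in \cite{BFLL} from
Mih\u{a}ilescu's solution of Catalan's conjecture \cite{Mih}, follows from
elementary divisibility.
\end{itemize}

Section~\ref{sec:prelim} contains the spectral tools,
Section~\ref{sec:kernel} the reduction, and Section~\ref{sec:proof} the
proof of Theorem~\ref{thm:main}, with the divisibility argument in
Appendix~\ref{app}. Citations below serve only as attribution; no proof
depends on them.

\section{Spectral preliminaries}
\label{sec:prelim}

From now on $1\le t\le k-2$ and $n\ge100k^5$. Put
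\[
 r=t+1,\qquad d=k-t-1,\qquad q=k-t+1,\qquad
 \theta=\frac{k-1}k,\qquad \eps=\Big(\frac kn\Big)^{\theta}.
\]
As $k\ge3$, we have $k^{4/k}\le3^{4/3}<5$ and
$100^\theta\ge100^{2/3}>20$. Therefore
\begin{equation}\label{eq:eps}
 \frac kn\le\eps\le\frac{k^{4/k}}{100^\theta k^4}<\frac1{4k^4}.
\end{equation}
The definition of $\rho$ shows that
$\rho(\Gcal)\le\sum_i\rho(\Gcal_i)$ whenever
$\Gcal\subseteq\bigcup_i\Gcal_i$. We use this without further comment.

A $k$-graph is \textit{connected} if, for every partition of $[n]$ into
two nonempty parts, some edge meets both parts. Both candidates are
connected, since in each of them every vertex lies in an edge with the
vertex $1$. The following Perron--Frobenius fact and its perturbation
proof are standard; compare \cite{CD}.

\begin{lemma}
\label{lem:strict}
If $\Fcal\subsetneq\Gcal$ and $\Gcal$ is connected, then
$\rho(\Fcal)<\rho(\Gcal)$.
\end{lemma}

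\begin{proof}
Otherwise a maximizing vector $x$ for $\Fcal$ is also maximizing for
$\Gcal$, and it has a zero on each edge of $\Gcal\setminus\Fcal$. By
connectedness, some edge of $\Gcal$ carries exactly $j$ zeros of $x$ with
$0<j<k$. Replace every zero by $\delta>0$ to obtain $x'$. This edge and
the homogeneity of $P_\Gcal$ give
\[
 \rho(\Gcal)+a\delta^j\le P_\Gcal(x')\le\rho(\Gcal)(1+n\delta^k),
\]
where $a>0$ does not depend on $\delta$. This fails for small $\delta$.
\end{proof}

For $1\le j\le N$, define
\[
 f(N,j)=\binom Nj\Big(\frac jN\Big)^{j/k},\qquad f(N,0)=1 .
\]
In particular, $f(N,N)=1$ and $f(N,1)=N^\theta$. The weighting by degrees
in the next proof is an instance of the normal labelings of Lu and Man
\cite{LM}; for graphs, see Berman and Zhang \cite{BZ}.

\begin{lemma}
\label{lem:product}
Let $V_1,\ldots,V_m\subseteq[n]$ be disjoint and nonempty, and let
$k_1,\ldots,k_m$ be integers with $0\le k_i\le|V_i|$ and $\sum_ik_i=k$.
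If $\Bcal$ consists of all $k$-sets with exactly $k_i$ vertices in each
$V_i$, then
\[
 \rho(\Bcal)=\prod_{i=1}^m f(|V_i|,k_i).
\]
\end{lemma}

\begin{proof}
Call the right-hand side $R$. A vertex $v\in V_i$ lies in
$\deg v=|\Bcal|k_i/|V_i|$ edges, so on every edge the geometric mean of
the degrees is $R$. For $x\ge0$ with $\sum_vx_v^k=1$, the AM--GM
inequality yields
\[
 P_\Bcal(x)
 =R\sum_{e\in\Bcal}k\prod_{v\in e}\Big(\frac{x_v^k}{\deg v}\Big)^{1/k}
 \le R\sum_{e\in\Bcal}\sum_{v\in e}\frac{x_v^k}{\deg v}\le R .
\]
Both inequalities are equalities when $x_v^k=\deg v/(k|\Bcal|)$ for all
$v$.
\end{proof}

Thus a full $c$-star has spectral radius $\sigma_c=f(n-c,k-c)$. The
numbers $p_c=(k-c)/(n-c)$ decrease from $p_0=k/n$, and
$\binom{n-c-1}{k-c-1}=p_c\binom{n-c}{k-c}$. Hence
\begin{equation}\label{eq:stars}
 \sigma_{c+1}\le p_c\binom{n-c}{k-c}p_c^{(k-c-1)/k}
 =p_c^\theta\sigma_c\le\eps\sigma_c\qquad(0\le c<k).
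\end{equation}
Our unit of measurement will be $\sigma=\sigma_{t+1}=f(n-r,d)$.

\section{Kernel reduction and product layers}
\label{sec:kernel}

We first show that a maximal family either lies in a candidate or, apart
from a remainder of small radius, lies in one explicit family. We then
estimate the radii of that family and of the candidates.

\subsection{The cover kernel}

Let $\Gcal\subseteq\binom{[n]}k$ be a nontrivial $t$-intersecting family
that is maximal under inclusion. A \textit{$t$-cover} is a set meeting
every edge of $\Gcal$ in at least $t$ vertices. Every edge is a $t$-cover,
and by nontriviality every $t$-cover has size at least $r=t+1$. The
\textit{kernel} $\Kcal$ is the possibly empty family of $t$-covers of size
$r$. Thus
\begin{equation}\label{eq:omit}
 \text{no edge of $\Gcal$ omits two vertices of a member of $\Kcal$.}
\end{equation}
The \textit{lift} $\Lcal(\Jcal)$ of a family $\Jcal$ of $r$-sets consists
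of the $k$-subsets of $[n]$ containing a member of $\Jcal$. Put
\[
 \Scal_s=\big\{[t]\cup\{y\}:y\in[t+1,t+s]\big\},\qquad
 \Tcal=\tbinom{[t+2]}{t+1}.
\]
Then $\Acal_{n,k,t}=\Lcal(\Tcal)$, while $\Hcal_{n,k,t}$ consists of
$\Lcal(\Scal_q)$ and $t$ further edges.

The following is the part we need of the description of kernels by Cao,
Lv, and Wang \cite[Section~2]{CLW}, which follows Frankl \cite{Frankl}.

\begin{prop}
\label{prop:kernel}
After relabeling the vertices, we have $\Gcal\subseteq\Acal_{n,k,t}$, or
$\Gcal\subseteq\Hcal_{n,k,t}$, or $\Kcal\subseteq\Scal_{q-1}$.
\end{prop}

\begin{proof}
The last alternative holds if $|\Kcal|\le1$, so let $K_1,K_2\in\Kcal$ be
distinct. Maximality gives $\Lcal(\Kcal)\subseteq\Gcal$. Since $n\ge2k$,
any two distinct members of $\Kcal$ extend to $k$-sets without enlarging
their intersection, so $\Kcal$ is $t$-intersecting. We may therefore
assume that $K_1\cap K_2=[t]$ and $K_1\cup K_2=[t+2]$.

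Suppose that some $K_3\in\Kcal$ does not contain $[t]$. Then
\[
 |K_3\cap[t+2]|=|K_3\cap K_1|+|K_3\cap K_2|-|K_3\cap[t]|\ge t+1,
\]
so $K_1,K_2,K_3$ are three different $(t+1)$-subsets of $[t+2]$. Any two
vertices of $[t+2]$ lie together in one of them, and \eqref{eq:omit}
gives $\Gcal\subseteq\Acal_{n,k,t}$.

Otherwise we may relabel so that $\Kcal=\Scal_s$, and we are done unless
$s\ge q$. In that case \eqref{eq:omit} shows that an edge omitting a
vertex $i\in[t]$ must equal $[k+1]\setminus\{i\}$. By nontriviality there
is such an edge. To share $t$ vertices with it, an edge containing $[t]$
must meet $[t+1,k+1]$. Hence $\Gcal\subseteq\Hcal_{n,k,t}$.
\end{proof}

The next proof uses the branching method of Erd\H{o}s and Lov\'asz
\cite{EL}; see \cite[Section~3]{CLW} for a version with $t$-covers.

\begin{lemma}
\label{lem:remainder}
The remainder $\Rcal=\Gcal\setminus\Lcal(\Kcal)$ satisfies
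$\rho(\Rcal)\le k^4\eps\sigma$.
\end{lemma}

\begin{proof}
Assume $\Rcal\ne\emptyset$. Among the $t$-covers of $\Gcal$ contained in
some edge of $\Rcal$, let $C$ be a smallest one, and write $|C|=t+j$.
Then $t+j\le k$, and $j\ge2$ by the definition of $\Rcal$. For each set
$S$ that is not a $t$-cover, fix $E_S\in\Gcal$ with $|E_S\cap S|<t$.

Given $F\in\Rcal$, start with a $t$-subset $S$ of $F\cap C$. As long as
$|S|<t+j$, the set $S\subseteq F$ is not a $t$-cover, by the choice of
$C$. Since $|E_S\cap F|\ge t$, some vertex of $E_S\setminus S$ lies in
$F$, and we add it to $S$. After $j$ steps we reach a $(t+j)$-subset of
$F$.

Over all $F$, there are at most $\binom{t+j}j\le k^j$ starting sets and at
most $k$ choices at each step. So $\Rcal$ is covered by at most $k^{2j}$
full $(t+j)$-stars. By \eqref{eq:stars} and \eqref{eq:eps},
\[
 \rho(\Rcal)\le k^{2j}\eps^{j-1}\sigma
 =(k^2\eps)^{j-2}k^4\eps\sigma\le k^4\eps\sigma. \qedhere
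\]
\end{proof}

\subsection{Product layers}

\begin{lemma}
\label{lem:lift}
Let $\Jcal=\Scal_s$ and $\gamma=s^\theta$, where $1\le s\le q$, or let
$\Jcal=\Tcal$ and $\gamma=f(t+2,t+1)$. Then
\[
 \big|\rho(\Lcal(\Jcal))-\gamma\sigma\big|\le k^2\eps\sigma .
\]
\end{lemma}

\begin{proof}
Let $[u]$ be the union of the members of $\Jcal$. In both cases
$r\le u\le k+1$ and $\gamma\le|\Jcal|\le k$. The \textit{product layer}
$\Mcal$ consists of the edges of $\Lcal(\Jcal)$ with exactly $r$ vertices
in $[u]$. For $\Scal_s$, these are the sets with $t$, $1$ and $d$ vertices
in $[t]$, $[t+1,u]$ and $[u+1,n]$. For $\Tcal$, they are the sets with $r$
and $d$ vertices in $[u]$ and $[u+1,n]$. So Lemma~\ref{lem:product} gives
\[
 \rho(\Mcal)=\gamma f(n-u,d).
\]

By the same lemma, $f(n-u,d)$ is the radius of the family obtained from
the full star with center $[r]$ by deleting all edges that meet
$[u]\setminus[r]$. Thus $f(n-u,d)\le\sigma$. Each of the at most $k$
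vertices of $[u]\setminus[r]$ lies in a fraction $p_r\le\eps$ of the edges
of this star, so
\[
 \frac{f(n-u,d)}{\sigma}\ge\binom{n-u}d\Big/\binom{n-r}d\ge1-k\eps .
\]
Consequently $(\gamma-k^2\eps)\sigma\le\rho(\Mcal)\le\gamma\sigma$.

Every edge of $\Lcal(\Jcal)\setminus\Mcal$ contains two members of
$\Jcal$, whose union is a $(t+2)$-set. These edges therefore lie in at
most $k^2$ full $(t+2)$-stars, and by \eqref{eq:stars} they add at most
$k^2\eps\sigma$ to the radius.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\Gcal\supseteq\Fcal$ be a maximal $t$-intersecting $k$-graph. It is
nontrivial, so Proposition~\ref{prop:kernel} applies. If $\Gcal$ lies in a
candidate, then by Lemma~\ref{lem:strict} the family $\Fcal$ either equals
that candidate or has strictly smaller radius.

Otherwise $\Fcal\subseteq\Lcal(\Scal_{q-1})\cup\Rcal$. Since
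$\Lcal(\Scal_q)\subseteq\Hcal_{n,k,t}$, Lemmas~\ref{lem:remainder} and
\ref{lem:lift} give
\[
 \frac{\rho(\Hcal_{n,k,t})-\rho(\Fcal)}{\sigma}
 \ge q^\theta-(q-1)^\theta-(k^4+2k^2)\eps .
\]
The right-hand side is positive. Indeed, concavity of $z^\theta$, the
bound $q\le k<2^k$, and \eqref{eq:eps} show that
\[
 q^\theta-(q-1)^\theta\ge\theta q^{-1/k}>\frac23\cdot\frac12
 >\frac14\Big(1+\frac29\Big)>(k^4+2k^2)\eps .
\]
This proves \eqref{eq:main} and its equality statement.

Now fix $k,t$ and let $n\to\infty$, so that $\eps\to0$. Each of the $t$
edges of $\Hcal_{n,k,t}\setminus\Lcal(\Scal_q)$ is a full $k$-star, of
radius $\sigma_k\le\eps\sigma$. Lemma~\ref{lem:lift} therefore yields
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}
 \left(\frac{\rho(\Acal_{n,k,t})}{\rho(\Hcal_{n,k,t})}\right)^k
 =\frac{f(t+2,t+1)^k}{q^{k-1}}
 =\frac{(t+2)^{k-t-1}(t+1)^{t+1}}{(k-t+1)^{k-1}}=e^{\Phi_t(k)},
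\end{equation}
where, as in \cite{BFLL},
\[
 \Phi_t(x)=(x-t-1)\log(t+2)+(t+1)\log(t+1)-(x-1)\log(x-t+1).
\]
For $x>t+1$, the inequality $\log z\le z-1$ gives
\[
 \Phi_t'(x)=\log\frac{t+2}{x-t+1}-\frac{x-1}{x-t+1}
 \le\frac{2(t+1-x)}{x-t+1}<0 .
\]
The AM--GM inequality for $t$ copies of $t+2$ and one copy of $1$ gives
$(t+2)^t<(t+1)^{t+1}$, that is, $\Phi_t(2t+1)>0$. Since
$\Phi_t(x)\to-\infty$ as $x\to\infty$, the function $\Phi_t$ has exactly
one zero $\kappa_t$ in $(t+1,\infty)$, and
\begin{equation}\label{eq:kappa}
 \kappa_t>2t+1 .
\end{equation}
This zero is the unique solution of \eqref{eq:transition}. The limit
\eqref{eq:limit} is greater than $1$ for $k<\kappa_t$ and less than $1$
for $k>\kappa_t$. Appendix~\ref{app} shows that $\kappa_t$ is not an
integer, and the theorem follows.
\end{proof}

\section{Concluding remarks}

The proof of \eqref{eq:main} uses no estimate for $\rho(\Acal_{n,k,t})$,
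and so it gives slightly more. For $n\ge100k^5$, a nontrivial
$t$-intersecting family contained in no copy of $\Acal_{n,k,t}$ has radius
at most $\rho(\Hcal_{n,k,t})$, with equality only for copies of
$\Hcal_{n,k,t}$. This holds even when the Frankl family has the larger
radius.

We have not optimized the threshold. Its order comes from the count of
$k^4$ stars in the case $j=2$ of Lemma~\ref{lem:remainder}. In view of
\cite{AK,CLZ}, it is natural to ask whether Theorem~\ref{thm:main} holds
for $n\ge Ctk$ with an absolute constant $C$.

\appendix

\section{Non-integrality of $\kappa_t$}
\label{app}

Suppose that $k=\kappa_t$ is an integer. By \eqref{eq:transition}, the
number $(t+1)^{t+1}(t+2)^{k-t-1}$ is a perfect $(k-1)$th power. Let
$a\ge1$ be the exponent of some prime in $t+1$, and let $b\ge1$ be the
exponent of some prime in $t+2$. As $t+1$ and $t+2$ are coprime, $k-1$
divides both $(t+1)a$ and $(k-t-1)b$. Hence it divides
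\[
 b\cdot(t+1)a+a\cdot(k-t-1)b-(k-1)ab=ab .
\]
By \eqref{eq:kappa}, it follows that $ab\ge k-1>2t$.

On the other hand, $h^2+3\le2^{h+1}$ for all integers $h\ge1$: equality
holds at $h=1$, and the left-hand side at most doubles when $h$ increases
by $1$. From $2^a\le t+1$ and $2^b\le t+2$ we obtain
\[
 (ab)^2\le(2t-1)(2t+1)<(2t)^2,
\]
a contradiction. \qed

\end{document}
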